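\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\Dia}{\mathsf{D}}
\newcommand{\Cyc}{\mathsf{Cyc}}
\newcommand{\MLL}{\mathsf{MLL}}
\newcommand{\dk}{\mathsf{d}\text{-}\kappa}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}

\title{Sequent Systems for\\ Non-Decomposable Multiplicative Connectives}
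\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the generalized multiplicative connectives of Girard, Danos and Regnier. When such a connective cannot be decomposed into $\otimes$ and $\parr$, no sequent calculus for its proof nets has been known. We give a finite cut-free calculus which generates exactly the proof nets of Girard's four-ary connective, and we extend it to every connective whose rules have two premises. We then associate to each connected non-bipartite graph a non-decomposable connective whose proof nets are generated by a finite calculus with the subformula property.

We conclude by showing where sequentialization stops. Correctness is $\coNP$-complete for a connective with three-premise rules and, in the presence of mix, for every non-decomposable connective.
\end{abstract}

\tableofcontents

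\section{Introduction}

A proof in multiplicative linear logic ($\MLL$) can be described in two ways~\cite{girard87}. A \emph{derivation} builds it rule by rule, while a \emph{proof net} presents it as a graph satisfying a global condition. The \emph{sequentialization} theorem states that the two descriptions agree.

Girard~\cite{girardMult,girardII} and Danos and Regnier~\cite{DR} observed that both descriptions make sense for connectives which are not combinations of $\otimes$ and $\parr$. The basic example is Girard's four-ary connective, which we write $\Y$, together with its dual $\X$. Their arguments come in two pairs. Up to exchanging the pairs, or the two members of a pair, their rules are
\begin{equation}\label{eq:girard}
\frac{\vdash\Gamma,\alpha,\gamma\qquad\vdash\Delta,\beta,\delta}
{\vdash\Gamma,\Delta,\Y(\alpha,\beta;\gamma,\delta)}
\qquad\qquad
\frac{\vdash\Gamma,\alpha,\beta\qquad\vdash\Delta,\gamma\qquad\vdash\Theta,\delta}
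{\vdash\Gamma,\Delta,\Theta,\X(\alpha,\beta;\gamma,\delta)}
\end{equation}
These connectives have proof nets which enjoy cut-elimination, but the two descriptions no longer agree. The identity $\vdash\Y(a,b;c,d),\X(a^\bot,b^\bot;c^\bot,d^\bot)$ has a proof net with atomic axioms, and it has no derivation from atomic axioms by these rules. This is known as the \emph{packaging problem}. It leaves open whether the proof nets of a non-decomposable connective can be generated by any sequent calculus.

Two lines of work bear on this question. The first studies generalized connectives through rules with one principal formula. Maieli~\cite{maieli} and Acclavio and Maieli~\cite{AM20,AM24} constructed infinite families of non-decomposable connectives, which exhibit the same failure. Nishimuta and Okada~\cite{NO} recovered sequentialization by changing the correctness criterion, so that the identity above is no longer a proof net. The second line develops proof systems on graphs~\cite{AHS}. Within it, Acclavio~\cite{acclavio} obtained cut-free calculi with atomic axioms by means of a rule $\dk$ which introduces a connective and its dual simultaneously. He points out that his graphical connectives are different from those of Danos and Regnier, and he gives no calculus for the latter.

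\paragraph{Main contributions}
We start from Acclavio's idea of introducing several connectives at once, and we apply it to the original proof nets of Danos and Regnier. To our knowledge, this yields the first sequentialization theorems for these nets beyond decomposable connectives.

For Girard's connective, one rule is missing from~\eqref{eq:girard}:
\begin{equation}\label{eq:tr2}
\frac{\vdash\Theta,\Y(\phi,\psi;\alpha_1,\beta_1)\qquad\vdash\Gamma,\alpha_2,\gamma\qquad\vdash\Delta,\beta_2,\delta}
{\vdash\Theta,\Gamma,\Delta,\Y(\phi,\psi;\gamma,\delta),\X(\alpha_1,\beta_1;\alpha_2,\beta_2)}
\end{equation}
We prove that $\MLL$ with \eqref{eq:girard} and~\eqref{eq:tr2} generates exactly the proof nets, and that correctness is decidable in polynomial time (Theorem~\ref{thm:girard}). The theorem extends to all connectives whose rules have two premises (Proposition~\ref{prop:two}).

Rule~\eqref{eq:tr2} is linear, but its first premise is not made of subformulas of its conclusion. This is not forced by non-decomposability. We associate a non-decomposable connective to each connected non-bipartite graph, and we give a finite complete calculus for it with the subformula property (Theorem~\ref{thm:graphs}). For cliques and odd cycles, the only additional rule is $\dk$ itself.

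Finally, we prove that correctness is $\coNP$-complete for the cyclic generalizations of Girard's connective with three or more premises (Theorem~\ref{thm:cyclic}). With mix, it is $\coNP$-complete for \emph{every} non-decomposable connective (Theorem~\ref{thm:mix}). Thus, assuming $\NP\neq\coNP$, non-decomposable connectives with a polynomially bounded calculus exist without mix and do not exist with mix. This use of complexity as an obstruction follows the work of Nguy\^en and Stra\ss burger on pomset logic~\cite{NS}.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} recalls generalized connectives and their proof nets. In Section~\ref{sec:packages} we reduce sequentialization to a combinatorial statement. We prove this statement for Girard's connective in Section~\ref{sec:girard}, and for the connectives built from graphs in Section~\ref{sec:graphs}. Section~\ref{sec:hard} contains the hardness results, and Section~\ref{sec:conc} lists the remaining questions.

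\section{From Partitions To Proof Nets}\label{sec:prelim}

In this section we recall the definitions of~\cite{DR}. We phrase the correctness criterion in terms of \emph{networks}, which, unlike proof structures, are closed under contraction of edges.

\subsection{Partitions and Connectives}

\begin{nota}
We write partitions as in $[12|3|4]$. To \defn{draw} a partition is to put a tree on each of its blocks. The number of edges drawn is the \defn{rank} of the partition. The choice of the trees never affects whether a graph containing the drawing is connected or acyclic. Loops and parallel edges count as cycles.
\end{nota}

\begin{definition}
Two partitions $p,q$ of a finite set are \defn{orthogonal}, written $p\perp q$, if drawing both gives a tree. For a set $P$ of partitions, $P^\bot$ is the set of partitions orthogonal to all elements of $P$.

A \defn{connective} $\kappa$ consists of a finite set $N_\kappa$ of at least two \defn{ports} and a set $\Sw(\kappa)$ of partitions of $N_\kappa$, its \defn{switchings}, such that $\Sw(\kappa)=\Sw(\kappa)^{\bot\bot}$ and both $\Sw(\kappa)$ and $\Sw(\kappa)^\bot$ are non-empty. Its \defn{dual} $\kappa^\bot$ has switchings $\Sw(\kappa)^\bot$. In particular, $\Sw(\otimes)=\{[12]\}$ and $\Sw(\parr)=\{[1|2]\}$. A \defn{signature} is a set of connectives containing $\otimes$ and closed under duality.
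\end{definition}

\begin{example}\label{ex:XY}
Let $n\geq2$, and take $2n$ ports arranged in $n$ \defn{pairs}. The switchings of $\Y_n$ are the $n$ partitions of rank one which join a pair. The switchings of $\X_n$ are the partitions into two blocks which separate every pair.

A partition is orthogonal to the rank-one partition joining $i$ and $j$ iff it has two blocks and separates $i$ from $j$. Moreover, ports of different pairs are joined by some switching of $\X_n$. Hence $\X_n$ and $\Y_n$ are dual connectives. Girard's connective is $\Y_2$.
\end{example}

\begin{example}\label{ex:cyc}
Let $u,v\geq2$. The \defn{basic partitions}~\cite{AM20} of $\mathbb Z/uv\mathbb Z$ are its $v$ partitions into $u$ intervals of length $v$. They are all orthogonal to the partition whose only non-singleton block is the set of multiples of $v$. Their double orthogonal therefore defines a connective $\Cyc_{u,v}$. For $u=2$, two ports are separated by all basic partitions iff they are antipodal, so $\Cyc_{2,v}=\X_v$.
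\end{example}

\subsection{Networks}

\begin{definition}
A \defn{network} consists of a finite set of vertices and a finite set of \defn{switches}. Each switch has a non-empty set of ports, each placed on a vertex, and a non-empty set of partitions of its ports, called \defn{positions}. A \defn{state} chooses a position for each switch. We identify it with the graph obtained by drawing these positions on the vertices. The network is \defn{correct} if every state is a tree.

We use two kinds of switches. A \defn{$\kappa$-gate} has positions $\Sw(\kappa)$. A \defn{selector} has one \defn{root} port and one or more \defn{target} ports, and its positions join the root to one target. An \defn{edge} of a network is a selector with one target.

The \defn{view} of a set $\Pi$ of switches in a state is the partition of the ports of $\Pi$ by connectedness, after the edges drawn by $\Pi$ have been deleted.
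\end{definition}

\begin{lemma}\label{lem:view}
Let $\rho$ be the view of a non-empty set $\Pi$ of switches in a state which is a tree. Deleting the edges of $\Pi$ leaves a forest with one component for each block of $\rho$. Drawing a partition $q$ of the ports of $\Pi$ on this forest gives a tree iff $q\perp\rho$.
\end{lemma}
\begin{proof}
Every component carries a port of $\Pi$, because the state is connected. After drawing $q$, contract these components. The result is the graph obtained by drawing $\rho$ and $q$ on the ports and contracting the blocks of $\rho$.
\end{proof}

Thus the views of a $\kappa$-gate in a correct network belong to $\Sw(\kappa^\bot)$. Also, correctness is unaffected if the set $P$ of positions of a switch is replaced by $P^{\bot\bot}$.

\subsection{Formulas and Proof Nets}

\begin{definition}
The \defn{formulas} over a signature are generated by $\phi::=a\mid a^\bot\mid\kappa(\phi_i)_{i\in N_\kappa}$. Negation is defined by $a^{\bot\bot}=a$ and $(\kappa(\phi_i)_i)^\bot=\kappa^\bot(\phi_i^\bot)_i$. A \defn{proof structure} is a sequent with a partition of its literal occurrences into dual pairs, called \defn{axioms}. A \defn{link} is an occurrence of a compound subformula, and its \defn{arguments} are its immediate subformulas.

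The network of a proof structure has the subformula occurrences as vertices and an edge for each axiom. For each link with main connective $\kappa$, it has a $\kappa$-gate on the arguments, and a selector whose root is the link and whose targets are the arguments. A \defn{proof net} is a proof structure whose network is correct.
\end{definition}

This is the criterion of Danos and Regnier: at each link one chooses a switching and joins the link to one of its blocks. The next result is theirs.

\begin{proposition}[\cite{DR}]\label{prop:cut}
If $\Gamma,\phi$ and $\Delta,\phi^\bot$ have proof nets, then so does $\Gamma,\Delta$.
\end{proposition}
\begin{proof}
Join the two networks by a \emph{cut edge} between $\phi$ and $\phi^\bot$. Consider a correct network with a cut edge between $\kappa(\phi_i)_i$ and $\kappa^\bot(\phi_i^\bot)_i$. In each state this edge separates two subtrees. Each link has all its arguments in its own subtree, since its selector can choose any of them. The views of the two gates lie in $\Sw(\kappa^\bot)$ and $\Sw(\kappa)$, so they are orthogonal. Hence correctness is preserved if we remove both links and join each $\phi_i$ to $\phi_i^\bot$ by a cut edge. Finally, a cut edge between literals lies between two axioms, and we replace these three edges by one axiom.
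\end{proof}

\begin{definition}
Let $(a_i)_{i\in N_\kappa}$ be distinct atoms, and let $F$ be a formula whose literals are the $a_i$, each occurring once. Then $\kappa$ is \defn{equivalent} to $F$ if the unique proof structures on $\kappa(a_i)_i,F^\bot$ and on $\kappa^\bot(a_i^\bot)_i,F$ are proof nets. It is \defn{decomposable} if it is equivalent to a formula built from $\otimes$ and $\parr$.
\end{definition}

\section{Sequent Calculi Introducing Several Connectives at a Time}\label{sec:packages}

All our systems contain the atomic axiom $\vdash a,a^\bot$, and none contains cut. Their other rules preserve literal occurrences, so each proof determines a proof structure. A system is \defn{sound} if these structures are proof nets, and \defn{complete} for a signature if every proof net over that signature arises in this way.

\begin{definition}
Let $\kappa_1,\dots,\kappa_k$ be connectives, $k\geq1$. Let $\rho$ be a partition of the disjoint union of their ports which is orthogonal to $q_1\sqcup\dots\sqcup q_k$ for all $q_j\in\Sw(\kappa_j)$. The associated \defn{package rule} has one premise for each block of $\rho$:
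\[
\frac{\big(\ \vdash\Gamma_B,(\phi_i)_{i\in B}\ \big)_{B\in\rho}}
{\vdash(\Gamma_B)_{B\in\rho},\ \kappa_1(\phi_i)_{i\in N_{\kappa_1}},\ \dots,\ \kappa_k(\phi_i)_{i\in N_{\kappa_k}}}
\]
The rule is \defn{simple} if $k=1$.
\end{definition}

\begin{remark}
Package rules have the subformula property. The simple rules of $\kappa$ are indexed by $\Sw(\kappa^\bot)$. They are the rules of Danos and Regnier, and include~\eqref{eq:girard} and the usual rules for $\otimes$ and $\parr$. The rule $\dk$ of~\cite{acclavio}, read for our connectives, is the package rule for $\kappa$ and $\kappa^\bot$ which puts each port in a block with its copy, up to a permutation preserving $\Sw(\kappa)$.
\end{remark}

\begin{lemma}\label{lem:sound}
Package rules are sound. A sound and complete system admits cut and proves $\vdash\phi,\phi^\bot$ for every $\phi$.
\end{lemma}
\begin{proof}
In any state the premises give one tree for each block of $\rho$. The new gates join these into a tree, and the new selectors add $k$ leaves. In particular, $\phi,\phi^\bot$ has a proof net, by induction on $\phi$ using $\dk$. Admissibility of cut follows from Proposition~\ref{prop:cut}.
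\end{proof}

\begin{definition}
A \defn{package} of a correct network is a non-empty set of gates which has the same view in all states.
\end{definition}

By Lemma~\ref{lem:view}, the view of a package defines a package rule. We now show that it suffices to find a package anywhere in a network, however deep its links lie in the formulas.

\begin{theorem}[Packaging]\label{thm:pack}
Let $\Sigma$ be a signature in which only $\parr$ has a switching of rank zero. Let $\mathsf S$ be a system of package rules containing those of $\otimes$ and $\parr$. Suppose that every correct network made of selectors and of one or more gates for connectives in $\Sigma\setminus\{\otimes,\parr\}$ has a package whose rule is in $\mathsf S$. Then $\mathsf S$ is complete for $\Sigma$.
\end{theorem}
\begin{proof}
\emph{Removing the gates.} Take the network of a proof net. We remove its gates one package at a time, preserving correctness. Each gate for $\otimes$ or $\parr$ is a package, because it has only one possible view. We remove these first, and then use the hypothesis.

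Let $\Pi$ be a package with view $\rho$. Delete its gates and the selectors of the corresponding links. We claim that, in each state, no link $c$ of $\Pi$ is now connected to an argument of $\Pi$ or to another link of $\Pi$. If $\Pi$ has one link, a violation would let its selector close a cycle. Otherwise, suppose that $c$ is connected to an argument $j$, or to another link whose selector had chosen $j$. Letting the selector of $c$ choose each target in turn, we see that all arguments of $c$ lie in the block of $j$ in $\rho$. The gate of $c$ draws at least one edge, so it closes a cycle. This proves the claim.

The remaining forest thus has one component for each block of $\rho$ and one for each link of $\Pi$. Merge these links into a single vertex, called a \emph{hub}. For each $B\in\rho$, add a selector with the hub as root and the arguments in $B$ as targets. The network is again correct. When no gates remain, contract each axiom to a vertex, which we call \emph{finished}.

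\emph{Building the proof.} The rest is a form of the usual contraction argument~\cite{danos}. Every vertex is a hub or is finished, and every selector is rooted at a hub. Each finished vertex carries a proof. Its conclusion consists of those formula occurrences merged into the vertex which have not yet been used as arguments.

Call a hub \emph{ready} if each of its selectors has all its targets on one finished vertex. By acyclicity these vertices are distinct. We can then apply the rule of the hub to their proofs, and contract them with the hub into a new finished vertex. When no hub remains there are no edges, so there is one vertex, and it carries the desired proof. It remains to show that if there is a hub, then there is a ready one.

Fix a state $T$. For a selector $g$ rooted at $h$, let $e_g$ be its edge in $T$, and let $T_g$ be the component of $h$ in $T-e_g$. By correctness, no target of $g$ lies in $T_g$. Write $h\to h'$ if $h'\neq h$ is a hub on the path in $T$ from $h$ to a target of one of its selectors. Every edge has a hub as an endpoint, so a hub without successor is ready.

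Suppose that every hub has a successor, and take a shortest cycle $h_1\to\dots\to h_k\to h_1$, with indices modulo $k\geq2$. Let $h_i\to h_{i+1}$ be witnessed by a selector $g_i$ and a target $y_i$. By minimality, the path from $h_i$ to $y_i$ meets no $h_j$ except $h_i$ and $h_{i+1}$. The paths from $h_i$ to $h_{i+1}$ therefore form a closed walk in $T$ which visits each $h_i$ once. It leaves $h_i$ by $e_{g_i}$, so it returns by the same edge and otherwise stays outside $T_{g_i}$.

It follows that $T_{g_i}$ contains no other $h_j$, and that $y_i\in T_{g_{i+1}}$. The $T_{g_i}$ are thus distinct components of $T-\{e_{g_1},\dots,e_{g_k}\}$. Letting each $g_i$ choose $y_i$ joins them in a cycle, which contradicts correctness.
\end{proof}

\section{Soundness and Completeness for Girard's Connective}\label{sec:girard}

In this section we fix $n\geq2$ and the signature $\Sigma_n=\{\otimes,\parr\}\cup\{\X_m,\Y_m\mid 2\leq m\leq n\}$. We define two systems for it. The first has the subformula property, and the second is finite.

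\subsection{Ladders and Transfers}

\begin{definition}
A \defn{ladder} consists of one $\Y$-connective, any number of $\X$-connectives, and a partition of all their ports whose blocks are grouped two by two into \defn{rungs}, such that:
\begin{enumerate}
\item the two ports of each pair lie in the two different blocks of a rung;
\item the bipartite graph on the rungs and the $\X$-connectives, with one edge for each pair of an $\X$-connective, is a tree.
\end{enumerate}
\end{definition}

Any switchings of the $\X$-connectives join the blocks of a ladder into two trees, each containing one block of every rung. Any switching of the $\Y$-connective joins these two trees. Hence a ladder defines a package rule. The ladders without $\X$-connectives give the simple rules of the $\Y_m$.

\begin{definition}
Let $w,k\geq1$ and $m\geq2$, and let $j\colon\{1,\dots,k\}\to\{2,\dots,m\}$ be a map. Let $\vec P$ stand for $w$ pairs of formulas. The \defn{transfer rule} is
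\[
\frac{\vdash\Theta,\Y_{w+1}(\vec P;\alpha_1,\beta_1)\qquad
\big(\ \vdash\Gamma_l,\alpha_l,(\gamma_i)_{j(i)=l}\qquad\vdash\Delta_l,\beta_l,(\delta_i)_{j(i)=l}\ \big)_{2\leq l\leq m}}
{\vdash\Theta,\ (\Gamma_l,\Delta_l)_{l},\ \Y_{w+k}(\vec P;\gamma_1,\delta_1;\dots;\gamma_k,\delta_k),\ \X_m(\alpha_1,\beta_1;\dots;\alpha_m,\beta_m)}
\]
In each connective, the pairs and the two members of a pair may be written in any order.

Both of the following systems contain the simple rules over $\Sigma_n$. The system $\MLL^{\mathsf{lad}}_n$ adds the ladder rules over $\Sigma_n$, and the system $\MLL^{\mathsf{tr}}_n$ adds the transfer rules over $\Sigma_n$.
\end{definition}

The system $\MLL^{\mathsf{tr}}_n$ is finite, and $\MLL^{\mathsf{tr}}_2$ is $\MLL$ with \eqref{eq:girard} and~\eqref{eq:tr2}. Read upwards, each of its non-axiom rules lowers the number of links by one.

\begin{lemma}\label{lem:tr}
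The transfer rules are sound, and the ladder rules are derivable in $\MLL^{\mathsf{tr}}_n$.
\end{lemma}
\begin{proof}
Take proof nets for the premises of a transfer rule, and fix their states. By Lemma~\ref{lem:view}, deleting the $\Y_{w+1}$-link from the first one leaves two trees which separate each of its pairs. For each $l$, a switching of $\X_m$ attaches one of the two premises of index $l$ to each of these trees. We obtain two trees separating each pair of the $\Y_{w+k}$-link, and its gate joins them. The two new selectors add leaves.

For derivability we use induction on the number of $\X$-connectives in the ladder. If there are none, the rule is simple. Otherwise, root the tree of the ladder at a rung carrying a pair of the $\Y$-connective. Let $\xi$ be an $\X$-connective farthest from the root, with pair $(\alpha_1,\beta_1)$ on its parent rung. Its other rungs carry no other $\X$-connective. Let $k$ be the number of pairs of the $\Y$-connective on them.

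Remove $\xi$ and these rungs. If $k=0$, we get a smaller ladder, whose rule we follow by a simple rule for $\xi$. If $k\geq1$, we get a smaller ladder by giving the $\Y$-connective the pair $(\alpha_1,\beta_1)$ in place of these $k$ pairs. We follow its rule by a transfer rule, in which $w\geq1$ by the choice of the root.
\end{proof}

\subsection{Finding a Package}

We use linear algebra on switching graphs, as M\'etayer did for $\MLL$~\cite{metayer}. Sets of vertices form an $\mathbb F_2$-vector space under symmetric difference, written $+$. The edges of a forest are linearly independent, and those of a spanning tree are a basis of the space of even sets. The first lemma is a standard basis-exchange argument.

\begin{lemma}\label{lem:tri}
Let $A_1,\dots,A_m$, $m\geq1$, be non-empty subsets of an $\mathbb F_2$-vector space such that every choice of $a_i\in A_i$ is a basis. Then some $A_i$ is a singleton.
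\end{lemma}
\begin{proof}
Otherwise choose $a_i\neq a_i'$ in each $A_i$. Exchanging $a_i$ for $a_i'$ gives a basis, so $a'_i=a_i+\sum_{j\in D_i}a_j$ with $i\notin D_i\neq\varnothing$. Let $I$ be a shortest cycle of the digraph with arcs $i\to j$ for $j\in D_i$. There are no further arcs between its vertices. So $\sum_{i\in I}a_i'$ lies in the span of the $a_j$ with $j\notin I$, and exchanging $a_i$ for $a'_i$ at all $i\in I$ does not give a basis.
\end{proof}

\begin{definition}
A \defn{crossover} $c$ between two-element sets of vertices $R=\{x,y\}$ and $R'=\{x',y'\}$, its \defn{ends}, is a switch drawing either $xx',yy'$ or $xy',yx'$. We put
\[
z_c=R+R'\qquad\text{and}\qquad A_c=\big\{\{x,x'\},\{x,y'\}\big\}.
\]
Two two-element sets are \defn{chained} if they are related by the equivalence relation generated by being the ends of a crossover.
\end{definition}

The two edges of a position of $c$ span the same space as $z_c$ and one element of $A_c$, and the two elements of $A_c$ differ by an end of $c$. If $R$ and $R'$ are chained, then in every state there is a bijection between them which matches connected vertices.

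\begin{lemma}\label{lem:chain}
Consider a set of crossovers all of whose states are acyclic, and let $Z$ be the span of the $z_c$.
\begin{enumerate}
\item $Z$ contains no two-element set.
\item Let $R,R'$ be two-element sets with $R+R'\in Z$. If the vertices of $R$ are connected in no state, then $R$ and $R'$ are chained.
\end{enumerate}
\end{lemma}
\begin{proof}
By acyclicity, each crossover has four distinct vertices and the $z_c$ are independent. For a set $J$ of crossovers, let $V_J$ be its set of vertices, and let $z_J$ and $Z_J$ be the sum and the span of its $z_c$. Every vertex of $V_J\setminus z_J$ belongs to at least two crossovers of $J$, so
\begin{equation}\label{eq:count}
|V_J|\leq 2|J|+|z_J|/2 .
\end{equation}

(1) Take $J$ minimal with $|z_J|=2$. Each state of $J$ has $2|J|$ edges, so by~\eqref{eq:count} it is a spanning tree of $V_J$. Apply Lemma~\ref{lem:tri} to the sets $A_c$, $c\in J$, in the space of even subsets of $V_J$ modulo $Z_J$. Some $c\in J$ then has one end, and hence both, in $Z_J$. The expansions of these ends differ exactly by $z_c$. So one of them is $z_{J'}$ with $J'\subseteq J\setminus\{c\}$, contradicting minimality.

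(2) Write $R+R'=z_J$ and use induction on $|J|$. If $J=\varnothing$ then $R=R'$. Otherwise $|z_J|=4$ by~(1), so $R\subseteq V_J$. Adding the edge $R$ to a state of $J$ gives a forest with $2|J|+1$ edges, which spans $V_J$ by~\eqref{eq:count}. Apply Lemma~\ref{lem:tri} modulo $Z_J+\langle R\rangle$. Some $c\in J$ has its ends in this subspace, and by~(1) they lie in $R+Z_J$. We can therefore name them $E,E'$ so that
\[
R+E=z_{J_1},\qquad E'+R'=z_{J_2},\qquad J=J_1\sqcup\{c\}\sqcup J_2 .
\]
By induction $R$ is chained to $E$, hence to $E'$. So the vertices of $E'$ are connected in no state, and by induction $E'$ is chained to $R'$.
\end{proof}

\begin{lemma}\label{lem:ladder}
Every correct network made of selectors and of one or more $\X$- or $\Y$-gates has a package which is a single $\X$-gate or a ladder.
\end{lemma}
\begin{proof}
As long as some selector has all its targets on one vertex, contract the edge it draws. This preserves correctness and all views of sets of gates.

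Suppose that an $\X_m$-gate now has both ports of a pair on one vertex. Its views are switchings of $\Y_m$ joining that pair. There is only one such switching, so the gate is a package.

Otherwise, regard each $\X_m$-gate as $m-1$ crossovers between its consecutive pairs. The states of these crossovers draw exactly the switchings of $\X_m$. Let $Z$ be the span of all the $z_c$. For a selector or $\Y$-gate $s$, let $A_s$ be the set of edges it can draw. Lemma~\ref{lem:tri} applies to all the sets $A_c$ and $A_s$ in the space of even sets modulo $Z$, so one of them is a singleton modulo $Z$. For a crossover, and for each remaining selector, this set has two elements differing by a two-element set. By Lemma~\ref{lem:chain}(1), the singleton therefore comes from a $\Y$-gate $s$. The crossovers never connect a pair of $s$, since $s$ could then close a cycle. By Lemma~\ref{lem:chain}(2), all pairs of $s$ lie in one class $\mathcal R$ of chained sets.

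Let $\Pi$ consist of $s$ and of the $\X$-gates whose pairs are in $\mathcal R$, and let $r$ be the number of their crossovers. Then $r\geq|\mathcal R|-1$. In every state, $\Pi$ draws a forest with $2r+1$ edges on at most $2|\mathcal R|$ vertices. Hence $r=|\mathcal R|-1$, the members of $\mathcal R$ are disjoint, and this forest is a spanning tree of $\bigcup\mathcal R$. No two of its vertices can be connected outside $\Pi$, so the view of $\Pi$ is always the partition of its ports by vertices. The bipartite graph on $\mathcal R$ and the $\X$-gates of $\Pi$ is connected, and $r=|\mathcal R|-1$ says that it is a tree. Thus $\Pi$ is a package and a ladder.
\end{proof}

\subsection{Sequentialization}

\begin{theorem}[Sequentialization]\label{thm:girard}
The systems $\MLL^{\mathsf{lad}}_n$ and $\MLL^{\mathsf{tr}}_n$ are sound and complete for the proof nets over $\Sigma_n$. They admit cut and prove every identity from atomic axioms. In polynomial time, one can decide whether a proof structure over $\Sigma_n$ is a proof net and, if so, construct a proof of it.
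\end{theorem}
\begin{proof}
Theorem~\ref{thm:pack} and Lemma~\ref{lem:ladder} give completeness of $\MLL^{\mathsf{lad}}_n$. The other claims of the first two sentences follow from Lemmas~\ref{lem:sound} and~\ref{lem:tr}.

For the algorithm, find packages as in Lemma~\ref{lem:ladder}: contract selectors, then look for an $\X$-gate with a pair on one vertex or, failing that, for a $\Y$-gate whose pairs are chained. After removing all gates, look repeatedly for a ready hub as in Theorem~\ref{thm:pack}. Each search takes polynomial time and succeeds on a proof net. Accept iff the procedure outputs a valid derivation of the given structure.
\end{proof}

The next result explains why we need two systems.

\begin{proposition}
No finite system of package rules is complete for $\Sigma_2$.
\end{proposition}
\begin{proof}
Take a ladder in which $k$ copies of $\X_2$ form a path and $\Y_2$ has its pairs on the two end rungs. Each block has two ports, and putting an axiom on each block gives a proof net. In a proof of it, a topmost package rule introduces a set of links whose gates connect, in every state, all the axioms they touch. This set contains the $\Y_2$-link, since the other links never connect the two axioms of a rung. It contains every $\X_2$-link, since otherwise the last rung stays disconnected when $\Y_2$ joins the first. So this rule has $k+1$ principal formulas.
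\end{proof}

We conclude by showing that the $\Y_m$ account for all connectives with two-premise rules.

\begin{proposition}\label{prop:two}
If the simple rules of $\kappa$ have two premises, then $\kappa$ is equivalent to a formula over some $\Sigma_n$.
\end{proposition}
\begin{proof}
The switchings of $\kappa$ have rank one, so they are the edges of a graph $H$ on $N_\kappa$, and $\Sw(\kappa^\bot)$ is the set of bipartitions of $H$. Since $\Sw(\kappa)=\Sw(\kappa)^{\bot\bot}$, the non-trivial components of $H$ are complete bipartite graphs, say on $(A_1,B_1),\dots,(A_m,B_m)$. Let $C$ be the set of isolated ports. Write $\hat A$ for the par of the $a_i$ with $i\in A$, and put
\[
F=\Y_m(\hat A_1,\hat B_1;\dots;\hat A_m,\hat B_m)\parr\hat C,
\]
reading $\Y_1$ as $\otimes$ and omitting $\hat C$ if $C$ is empty. The states of $F$ are forests with an atom in each component, and they induce exactly the partitions in $\Sw(\kappa)$ on the atoms. So we may exchange $F$ and $\kappa(a_i)_i$ in the identity nets on $F,F^\bot$ and on $\kappa(a_i)_i,\kappa^\bot(a_i^\bot)_i$.
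\end{proof}

Replacing an occurrence of $\kappa$ by $F$, or of $\kappa^\bot$ by $F^\bot$, preserves and reflects correctness. Indeed, we can extend the equivalence to the arguments by identity nets and to the context by rules $\dk$, and then cut as in Proposition~\ref{prop:cut}. Thus Theorem~\ref{thm:girard} applies to every such $\kappa$, read as an abbreviation for $F$.

\section{Graphs as Connectives}\label{sec:graphs}

In this section we construct non-decomposable connectives for which finitely many package rules suffice. Throughout, $G$ and $H$ are finite simple graphs which are connected and not bipartite.

\subsection{Colourings and Diamonds}

\begin{definition}
The set $N_G$ consists of the vertices of $G$ and of two \defn{tips} $e',e''$ for each edge $e$. The \defn{diamond} of $e=uv$ is the four-cycle $u\,e'\,v\,e''$. Its four edges are its \defn{sides}, and $\{u,v\}$ and $\{e',e''\}$ are its \defn{diagonals}.

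A \defn{colouring} is a partition of $N_G$ into three blocks such that no side lies in a block and each diamond meets all three blocks. A \defn{matching} is a partition of $N_G$ whose non-singleton blocks are two opposite sides of one diamond.
\end{definition}

A side belongs to exactly one matching, and distinct diamonds share at most one port. A colouring joins exactly one diagonal of each diamond. Every map from the vertices of $G$ to $\{0,1,2\}$ extends to a colouring. If $u$ and $v$ have different colours, both tips of $uv$ take the third one. If they have the same colour, the tips take the other two, in either order.

\begin{lemma}
The set of colourings and the set of matchings are each other's orthogonal.
\end{lemma}
\begin{proof}
A partition is orthogonal to both matchings of a diamond iff it has three blocks, joins no side of that diamond, and all three blocks meet the diamond. So the orthogonal of the matchings is the set of colourings.

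Conversely, let $p$ be orthogonal to all colourings. It has rank two, and it joins no two ports which can have the same colour. Two vertices, or two tips of different edges, can have the same colour when all vertices are coloured $0$. The tips of $uv$ share a colour with each other and with a third vertex $x$ when $u,v,x$ have distinct colours. So $p$ joins only sides. Sides form no triangle, so $p$ consists of two disjoint sides. If they were in different diamonds, we could colour all vertices $0$ and the tips of these two sides $1$, and obtain a cycle. Hence $p$ is a matching.
\end{proof}

\begin{definition}
The connective $\Col_G$ has the colourings as switchings, and its dual $\Dia_G$ has the matchings.

A \defn{morphism} is a map $h\colon N_G\to N_H$ sending each diamond isomorphically, as a four-cycle, onto a diamond. We write $\rho_h$ for the partition of the ports of $\Dia_G$ and $\Col_H$ with blocks $h^{-1}(j)\sqcup\{j\}$, for $j\in N_H$. Since $h$ sends matchings to matchings, $\rho_h$ defines a package rule, the \defn{morphism rule}:
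\[
\frac{\big(\ \vdash\Gamma_j,(\phi_i)_{h(i)=j},\psi_j\ \big)_{j\in N_H}}
{\vdash(\Gamma_j)_j,\ \Dia_G(\phi_i)_{i},\ \Col_H(\psi_j)_{j}}
\]
\end{definition}

The assumption on $G$ is used through the following observation.
\begin{itemize}
\item[$(*)$] No map sends all the diamonds of $G$ isomorphically onto one four-cycle.
\end{itemize}
Indeed, such a map would send adjacent vertices of $G$ to opposite corners, and $G$ would be bipartite.

\begin{lemma}\label{lem:morph}
A morphism $h\colon N_G\to N_H$ restricts to a graph homomorphism $G\to H$. It is determined by the map $p\mapsto h(p)$ on matchings, and also by the map $q\mapsto h^{-1}(q)$ on colourings.
\end{lemma}
\begin{proof}
Suppose that a vertex is sent to a tip. Then all its diamonds are sent to the diamond of that tip, and its neighbours are sent to the opposite tip. By connectedness this contradicts~$(*)$. So $h$ sends vertices to vertices and edges to edges.

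Either of the two maps determines the edge $h(e)$ for each $e=uv$. For the first this is clear. For the second, colour one vertex $x$ of $H$ with $1$ and all others with $0$. Then $h^{-1}(q)$ separates $u$ from $v$ iff $x\in h(e)$.

If two morphisms agree on edges and differ at a vertex, then they exchange the same two values at each of its neighbours. By connectedness they send $G$ onto one edge, contradicting~$(*)$. So $h$ is determined on vertices.

For the tips of $e=uv$, the first map gives $h(e')$ as the partner of $h(u)$ in the image of the matching with sides $ue'$ and $ve''$. For the second map, use~$(*)$ to choose a vertex $x$ of $G$ with $h(x)\notin h(e)$. Colour $h(x)$ with $1$ and all other vertices with $0$. Exactly one tip of $h(e)$ has colour $1$, and it is the image of the tip of $e$ which $h^{-1}(q)$ joins to $x$.
\end{proof}

\subsection{Finding a Package}

We consider correct networks made of selectors, $\Col$-gates and $\Dia$-gates, possibly for different graphs.

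\begin{definition}
A switch $w$ \defn{acts on} a gate $s$ if $s$ has different views in two states which differ only at $w$. A \defn{reduct} to two gates $s,t$ is obtained by fixing the positions of all other switches and contracting the edges they draw.

Two partitions differ by a \defn{slide} if one has blocks $B\cup B_1$ and $B_2$, the other has blocks $B_1$ and $B\cup B_2$, and their remaining blocks agree. Here $B,B_1,B_2$ are non-empty and disjoint.
\end{definition}

A gate on which no switch acts is a package. A reduct is a correct network whose vertices are the blocks of the view of $\{s,t\}$.

\begin{lemma}\label{lem:sel}
No two matchings and no two colourings differ by a slide. Consequently, no selector acts on a $\Col$-gate or on a $\Dia$-gate.
\end{lemma}
\begin{proof}
For matchings, $B\cup B_1$ would be a side and $B_2$ a singleton. The two matchings would share their other side, and so be equal. For colourings, take $x\in B$ and a diamond containing it. The two neighbours of $x$ in the diamond lie in the third block. The port opposite to $x$ is then in $B_2$ by the first colouring and in $B_1$ by the second, which is impossible.

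Now let a selector change from a target $y_1$ to a target $y_2$, and let $s$ be a gate. Delete the edges of both switches, and let $K,K_1,K_2$ be the components of the root, of $y_1$ and of $y_2$. By acyclicity $K\neq K_1,K_2$. If the view of $s$ changes, then $K_1\neq K_2$ and $K$ carries a port of $s$. By Lemma~\ref{lem:view}, applied to the two states, $K_1$ and $K_2$ also carry ports of $s$. So the two views differ by a slide.
\end{proof}

\begin{lemma}\label{lem:CC}
No $\Col$-gate acts on a $\Col$-gate.
\end{lemma}
\begin{proof}
Take a reduct to $\Col$-gates $s,t$ in which $t$ acts on $s$. The views of $s$ are matchings. Distinct matchings share no side, so no vertex carries two ports of $s$. Let $W$ be the set of ports of $s$ which share a vertex with a port of $t$. Each position of $t$ joins the vertices carrying its ports into at most three trees. By Lemma~\ref{lem:view}, these trees correspond to the blocks of the view of $s$ inside $W$, and the ports outside $W$ are singletons. Thus $|W|\leq5$, and all views of $s$ are matchings of the same diamond $Q\subseteq W$.

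For either diagonal $d$ of $Q$, the set $d\cup(W\setminus Q)$ has exactly one port in each of these trees, whatever the position of $t$. Merging the vertices of this set always gives a single tree. So the partition $p_d$ of the ports of $t$ by vertices, taken after this merging, is orthogonal to all colourings. It is therefore a matching.

If $|W|=5$, then $p_d$ has a block with at least three ports, which is impossible. If $|W|=4$, then before merging the partition of the ports of $t$ by vertices has rank one. Its non-singleton block is a side common to the two distinct matchings $p_d$, which is again impossible.
\end{proof}

\begin{lemma}\label{lem:DD}
No $\Dia$-gate acts on a $\Dia$-gate.
\end{lemma}
\begin{proof}
A reduct to two $\Dia$-gates $s,t$ has four edges in each state, hence five vertices. Each position divides these vertices into three classes, which induce a colouring of the ports of the other gate. So each diamond either lies on four distinct vertices, and we call it \emph{open}, or lies on three vertices with one diagonal on a single vertex, and we call it \emph{folded}. Both matchings of a folded diamond join its three vertices.

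We first claim that neither gate has folded diamonds on two triples sharing exactly one vertex, say $135$ and $245$. Otherwise each position of the other gate separates the members of both triples, so it is $[12|34|5]$ or $[14|23|5]$. All diamonds of that gate then lie on the four-cycle $1234$, contradicting~$(*)$.

Suppose that $t$ has an open diamond, say on the four-cycle $1234$. Both $[12|34|5]$ and $[14|23|5]$ then induce colourings on $s$. An open diamond of $s$ would lie on $5$ and, up to rotation, on $1,2,3$. Both $12$ and $23$ would be diagonals of it, which is impossible. So every diamond of $s$ is folded, on $135$ or on $245$. By the claim only one of these triples occurs. All ports of $s$ then lie on three vertices, and its view, which has three blocks, is constant.

Suppose instead that all diamonds of $t$ are folded. By the claim, any two distinct triples have the form $123$ and $124$. The corresponding views of $s$ are induced by $[123|4|5]$ and $[124|3|5]$, and both have three blocks. So they are equal or differ by a slide, and by Lemma~\ref{lem:sel} they are equal.
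\end{proof}

\begin{lemma}\label{lem:CD}
Consider a reduct to a $\Col_H$-gate $s$ and a $\Dia_G$-gate $t$. Suppose that every vertex carries at most one port of $s$, or that every vertex carries at least one. Then the view of $\{s,t\}$ is $\rho_h$ for a morphism $h$. The view of $s$ is $h(p)$ when $t$ is in position $p$, and the view of $t$ is $h^{-1}(q)$ when $s$ is in position $q$.
\end{lemma}
\begin{proof}
A state has $(|N_H|-3)+2$ edges, so there are $|N_H|$ vertices. Under either assumption each vertex carries exactly one port of $s$, and the placement of the ports of $t$ is a map $h\colon N_G\to N_H$. The views are as stated. Each $h(p)$ is a matching, so $h$ is injective on each diamond and sends its two matchings to those of one diamond. Hence $h$ is a morphism.
\end{proof}

\begin{lemma}\label{lem:pair}
Every correct network made of selectors and of one or more $\Col$- or $\Dia$-gates has a package which is a single gate, or a pair of gates with view $\rho_h$ for a morphism $h$.
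\end{lemma}
\begin{proof}
If there is no $\Col$-gate, then each gate is a package by Lemmas~\ref{lem:sel} and~\ref{lem:DD}. Otherwise let $s$ be a $\Col$-gate, and assume that it is not a package. By Lemmas~\ref{lem:sel} and~\ref{lem:CC}, a $\Dia$-gate $t$ acts on $s$ in some reduct. In that reduct no vertex carries two ports of $s$, since distinct matchings share no side. By Lemma~\ref{lem:CD}, the view of $\{s,t\}$ is $\rho_h$ in some state. It suffices to show that this view is preserved when a third switch $w$ changes position.

Suppose that $w$ is not a $\Dia$-gate. Then it does not act on $s$. After the change, the view of $s$ is still $h(p)$ for each position $p$ of $t$. These views are not all equal, so, as above, the new view of $\{s,t\}$ is $\rho_{h'}$ for a morphism $h'$. We have $h'(p)=h(p)$ for all $p$, and so $h'=h$ by Lemma~\ref{lem:morph}.

Suppose that $w$ is a $\Dia$-gate. Then it does not act on $t$. After the change, the view of $t$ is still $h^{-1}(q)$ for each position $q$ of $s$. These colourings have no common block, because each block meets every diamond, and on a given diamond both $[uv|e'|e'']$ and $[u|v|e'e'']$ occur. A vertex of the new reduct without a port of $s$ would give such a common block. So Lemma~\ref{lem:CD} applies, and the new view of $\{s,t\}$ is $\rho_{h'}$ with $h'^{-1}(q)=h^{-1}(q)$ for all $q$. Again $h'=h$ by Lemma~\ref{lem:morph}.
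\end{proof}

\subsection{Sequentialization}

\begin{theorem}[Sequentialization]\label{thm:graphs}
Let $\mathcal G$ be a set of connected non-bipartite graphs. The connectives $\Col_G$ and $\Dia_G$, for $G\in\mathcal G$, are not decomposable. The simple rules and the morphism rules are sound and complete for the proof nets over these connectives, $\otimes$ and $\parr$. This system has the subformula property, admits cut, and proves every identity from atomic axioms. It is finite if $\mathcal G$ is finite.
\end{theorem}
\begin{proof}
The claims about the system follow from Lemma~\ref{lem:sound}, Theorem~\ref{thm:pack} and Lemma~\ref{lem:pair}.

Suppose that $\Col_G$ is equivalent to a formula $F$ built from $\otimes$ and $\parr$. The gates of $F$ and $F^\bot$ have one position each. By Lemma~\ref{lem:sel}, applied to the two proof nets of the equivalence, all states of $F$ induce the same colouring $q$ on the atoms, and all states of $F^\bot$ induce the same matching $p$. Any two atoms are connected in some state of $F$ or of $F^\bot$, according to their least common ancestor. So any two ports are joined by $q$ or by $p$. But $q$ joins no side and $p$ joins only two.
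\end{proof}

\begin{corollary}
If every endomorphism of $G$ is an automorphism, then the simple rules and $\dk$ are sound and complete for $\{\otimes,\parr,\Col_G,\Dia_G\}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:morph}, every morphism $N_G\to N_G$ is then a permutation preserving the switchings.
\end{proof}

This applies to odd cycles and to cliques with at least three vertices. The triangle gives a connective with nine ports.

\section{Proof Nets Beyond Sequent Calculus}\label{sec:hard}

In this section we prove that, for other connectives, deciding whether a proof structure is a proof net is $\coNP$-complete. Membership in $\coNP$ is immediate from the definition. Our hard instances use each atom exactly twice, so that the sequent determines the proof structure. Unless $\NP=\coNP$, the sequents having a proof net then admit no polynomially bounded proof system in the sense of~\cite{CR}. In particular, they admit no calculus like those above, whose proofs have polynomial size and can be checked in polynomial time.

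\begin{lemma}\label{lem:enc}
Consider a network of selectors and $\kappa$-gates in which every vertex carries a port. In polynomial time, one can construct a proof structure over $\otimes,\parr,\kappa$, using each atom twice, whose states are all trees (resp.\ all acyclic) iff those of the network are.
\end{lemma}
\begin{proof}
Take an atom $a_i$ for each port $i$. The sequent contains $\kappa(a_i)_i$ for each gate, and $a_r\otimes(a_{i_1}\parr\dots\parr a_{i_k})$ for each selector with root $r$ and targets $i_1,\dots,i_k$. For each vertex it contains the tensor of the $a_i^\bot$ over the ports on that vertex. Contracting the axioms and tensors and deleting pendant trees turns the states of this structure into those of the network.
\end{proof}

Both reductions use the encoding of satisfiability by paths with forbidden pairs~\cite{GMO}. Take non-empty clauses $C_1,\dots,C_m$. A \defn{conflict} is a pair of occurrences of opposite literals, and we may assume that there is one. Define a digraph $\mathcal D$ with vertices $x_0,\dots,x_m$ and an arc $x_m\to x_0$. For each literal occurrence in $C_j$, add a directed path on fresh vertices with one arc for each conflict involving that occurrence. Add an \defn{entry} arc from $x_{j-1}$ to the start of this path, and an \defn{exit} arc from its end to $x_j$. The two arcs of a conflict are \defn{twins}.

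A directed cycle of $\mathcal D$ chooses one literal in each clause. So the clauses are satisfiable iff $\mathcal D$ has a directed cycle containing no two twins.

\subsection{Cyclic Connectives}

\begin{theorem}\label{thm:cyclic}
Let $u,v\geq2$. Correctness over $\{\otimes,\parr,\Cyc_{u,v},\Cyc_{u,v}^\bot\}$ is decidable in polynomial time if $u=2$, and is $\coNP$-complete if $u\geq3$.
\end{theorem}
\begin{proof}
For $u=2$, use Example~\ref{ex:cyc} and Theorem~\ref{thm:girard}. For $u\geq3$, we turn $\mathcal D$ into a network with an additional vertex $g$. The entry arcs from each $x_{j-1}$ form a selector rooted there. The exit arcs and $x_m\to x_0$ become edges. Twins $y\to z$ and $y'\to z'$ are replaced by a $\Cyc_{u,v}$-gate with ports $1$, $0$, $v+1$, $2v$ on $y$, $z$, $y'$, $z'$ respectively. These four ports are distinct because $u\geq3$. The other multiples of $v$ are placed on $g$, and each remaining port is placed on a fresh vertex.

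By Lemma~\ref{lem:view}, we may restrict the positions to the basic partitions. Draw each block as a star directed towards its multiple of $v$. If a block starts at port $1$, the gate draws $y\to g$ and $y'\to z'$. Otherwise it draws $y\to z$ and $y'\to g$. So it keeps exactly one of the twins, and can keep either.

In every state, $g$ has no outgoing edge and each other vertex has exactly one. The state is therefore a tree iff it has no directed cycle. Hence the network is correct iff the clauses are unsatisfiable, and we conclude by Lemma~\ref{lem:enc}.
\end{proof}

The simple rules of the six-ary connective $\Cyc_{3,2}^\bot$ have three premises. So, unless $\NP=\coNP$, the results of Section~\ref{sec:girard} do not extend from two premises to three.

\subsection{Connectives with Mix}

To accommodate mix, one drops connectedness everywhere.

\begin{definition}
Two partitions are \defn{weakly orthogonal} if drawing both gives a forest. \defn{Mix-connectives} and their duals are defined like connectives, using weak orthogonality. A \defn{mix-net} is a proof structure all of whose states are acyclic. Equivalence and decomposability of mix-connectives are defined using mix-nets.
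\end{definition}

The switchings of a mix-connective are closed under refinement. Below, we identify a set of disjoint pairs of ports with the partition having these pairs as its non-singleton blocks.

The \emph{graph} of a formula built from $\otimes$ and $\parr$ joins two literal occurrences when their least common ancestor is a tensor. We use two published results.
\begin{itemize}
\item Every non-empty graph without an induced path on four vertices is the graph of such a formula~\cite{CLS}.
\item A proof structure on such a formula fails to be a mix-net iff there is an elementary cycle which alternates between axioms and edges of the graph, and which has no chord in the graph (Retor\'e~\cite{retore}).
\end{itemize}

\begin{lemma}\label{lem:minor}
Let $\kappa$ be a non-decomposable mix-connective. Possibly after replacing $\kappa$ by $\kappa^\bot$, there are disjoint pairs of ports $t_1h_1,\dots,t_kh_k$, with $k\geq2$, such that:
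\begin{enumerate}
\item each proper subset of these pairs is a switching, but the whole set is not;
\item if a switching joins two of these $2k$ ports, then they form one of the pairs, or they are $h_1$ and $h_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the graph on $N_\kappa$ whose edges are the pairs which are switchings of $\kappa$. A pair is a switching of $\kappa$ iff no switching of $\kappa^\bot$ joins it. So the corresponding graph of $\kappa^\bot$ is the complement of $H$.

Suppose that $H$ has an induced path $abcd$. Its complement then has the induced path $cadb$. The sets $\{ab,cd\}$ and $\{ca,db\}$ form a cycle, so they cannot be switchings of $\kappa$ and $\kappa^\bot$ respectively. By symmetry, assume that the first is not a switching of $\kappa$. Take $t_1=a$, $h_1=b$, $h_2=c$ and $t_2=d$.

Otherwise $H$ is the graph of a formula $F$, which is not equivalent to $\kappa$. By symmetry, assume that a state of $\kappa^\bot(a_i^\bot)_i,F$ has a cycle. Draw each block of the gate as a star with a new centre. An elementary cycle uses two ports from each star it visits. These form a set $M$ of disjoint pairs, which is a switching of $\kappa^\bot$ by refinement.

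Delete from $F$ the atoms not covered by $M$, and regard the pairs in $M$ as axioms. This structure still has a state with a cycle, so Retor\'e's theorem gives a chordless alternating cycle. Its edges in $H$ form a set $M'$ of disjoint pairs with no other edge of $H$ between their ports. No pair in $M$ is an edge of $H$, so $|M'|\geq2$. The set $M'$ is not a switching of $\kappa$, because it forms a cycle with $M$, whereas each single pair in it is a switching. Take a minimal subset of $M'$ which is not a switching.
\end{proof}

\begin{theorem}\label{thm:mix}
For every non-decomposable mix-connective $\kappa$, deciding whether a proof structure over $\{\otimes,\parr,\kappa,\kappa^\bot\}$ is a mix-net is $\coNP$-complete.
\end{theorem}
\begin{proof}
Take the pairs given by Lemma~\ref{lem:minor}, and turn $\mathcal D$ into a network as follows. The entry arcs from $x_{j-1}$ form a selector rooted at $x_{j-1}$, and the exit arcs into $x_j$ form a selector rooted at $x_j$. The arc $x_m\to x_0$ becomes an edge. Twins $y\to z$ and $y'\to z'$ are replaced by a $\kappa$-gate with $t_1,h_1,t_2,h_k$ on $y,z,y',z'$ respectively. For $2\leq i<k$, the ports $h_i$ and $t_{i+1}$ share a fresh vertex. Each remaining port is placed on a fresh vertex of its own. Such ports do not affect acyclicity, and we ignore them.

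Every other vertex carries exactly one incoming and one outgoing port, where the $h_i$ count as incoming and the $t_i$ as outgoing. In a state, each port has at most one edge. By Lemma~\ref{lem:minor}(2), each edge joins an outgoing port to an incoming one, except for the edges $h_1h_2$, which join two incoming ports. A cycle uses both ports of each of its vertices, hence as many incoming as outgoing ports. So it contains no edge $h_1h_2$, and it follows a directed cycle of $\mathcal D$.

By Lemma~\ref{lem:minor}(1), a gate can realize either of its twins but not both. Hence some state has a cycle iff the clauses are satisfiable. We conclude by Lemma~\ref{lem:enc}.
\end{proof}

\section{Conclusion and Future Works}\label{sec:conc}

We have shown that the proof nets of Girard's connective are exactly the proofs of a finite cut-free sequent calculus, and that the same holds for every connective with two-premise rules. The connectives built from graphs show that a non-decomposable connective can also have a finite calculus with the subformula property. In both cases, what was missing from the rules of Danos and Regnier was a rule with more than one principal formula.

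These results depend on the connectedness of switchings. With mix, and unless $\NP=\coNP$, only combinations of $\otimes$ and $\parr$ have proof nets which admit a polynomially bounded proof system.

\subsection{Future Works}

\noindent\textbf{A dichotomy without mix.}
Among connectives with three-premise rules, $\Dia_G$ is sequentializable while $\Cyc_{3,2}^\bot$ is hard. We have not classified all connectives, and we do not know whether each one has either a polynomially bounded calculus or a $\coNP$-complete correctness problem.

\medskip
\noindent\textbf{Proof equivalence.}
Different derivations in $\MLL^{\mathsf{tr}}_n$ can give the same proof net, since a ladder can be dismantled from any of its ends. It remains to find rule permutations generating this equivalence.

\medskip
\noindent\textbf{Logic programming.}
Acclavio and Maieli use generalized connectives to define methods which are executed by expanding proof structures~\cite{AM24}. Theorem~\ref{thm:girard} suggests that methods based on Girard's connective could also be executed by proof search in the sequent calculus.

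\end{document}
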